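# I-Love-Q for every equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moment of inertia, tidal deformability and spin-induced quadrupole moment of a neutron star are linked by relations that barely depend on the equation of state. In general relativity, the evidence for this comes from sampling equations of state and from series expansions. We prove a relation among the three dimensionless quantities that holds for all barotropic equations of state, including those with phase transitions or superluminal sound. At any compactness, $1<(\bar Q-1)\bar I^2/\bar\lambda<18$, and the lower constant is optimal. Under a bound on the interior field strength, we show that this ratio equals $[(1-2I/R^3)/(1-2M/R)]^2$ up to an explicit error. For a representative $1.4\,M_\odot$ star, this fixes $\bar Q$ to about 7%. We also construct causal stars that violate the pairwise I-Love-Q relations by arbitrarily large factors while saturating our lower bound.

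## 1. Introduction

The matter in the core of a neutron star cannot be studied in the laboratory, and its equation of state (EoS) remains uncertain. Relations between observables that do not depend on the EoS are therefore valuable. The best known are the I-Love-Q relations of Yagi and Yunes [1, 2]. They connect

$$\bar I=I/M^3,\qquad \bar\lambda=\lambda/M^5,\qquad \bar Q=-QM/J^2,$$

where $M$ is the mass, $J$ the angular momentum, $I$ the moment of inertia, $\lambda$ the tidal deformability and $Q$ the spin-induced quadrupole moment.

Silva and Yunes [3] tested these relations numerically on a two-parameter family of extreme EoSs of Rhoades-Ruffini type [4]. They found agreement to about 1%, and suggested that this persists for every physically reasonable EoS. Later surveys included phase transitions and nonparametric EoSs [5, 6]. Proposed explanations invoke self-similar isodensity surfaces [7], closeness to incompressible stars [8, 9], weak response to changes of the EoS [10], and asymptotic expansions for piecewise polytropes [11]. None of these works gives an error bound valid for all EoSs.

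One statement is known to hold for every barotrope. In Newtonian gravity, rotation and a static tide excite the same quadrupolar response, so that $\bar Q\bar I^2=\bar\lambda$ exactly [1, 12]. For a typical neutron star, however, the two sides differ by a factor of nearly two.

This paper finds the relativistic replacement of that identity. Define

$$w\equiv\frac{(\bar Q-1)\,\bar I^{\,2}}{\bar\lambda}.\tag{1}$$

We work in general relativity, to second order in the spin and first order in the tide. A "star" is any member of the class described in Sec. 2.

> **Theorem 1.** Every star satisfies $1<w<18$, that is,
> $$1+\frac{\bar\lambda}{\bar I^2}<\bar Q<1+18\,\frac{\bar\lambda}{\bar I^2}.$$
> The lower bound fails if the coefficient of $\bar\lambda/\bar I^2$ is increased.
>
> **Theorem 2.** Suppose that the enclosed mass $m$ and the pressure $p$ satisfy $4m+8\pi r^3p\le r$ throughout the star. Then
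> $$\bar Q=1+\left(\frac{1-2\bar IC^3}{1-2C}\right)^{2}\frac{\bar\lambda}{\bar I^2}\,(1+\delta),\qquad -\delta_-\le\delta\le\delta_+,$$
> where $C=M/R$ is the compactness and
> $$\delta_-=\frac{7g-2u}{8},\qquad \delta_+=\frac{9g(12g-5u)}{400}\,(1-2C)(x^2-1)^2\left[Q_2^2(x)+\frac{8(x^2-1)}{15\bar\lambda}\right].$$
> Here $g=C/(1-2C)$, $u=6\bar IC^3/(1-2\bar IC^3)$, $x=1/C-1$, and $Q_2^2$ is the Legendre function in Eq. (11).

The error bars involve only $\bar I$, $\bar\lambda$ and $C$. They are wider than the 1% scatter found in [3], and we do not prove that figure. What we gain is a guarantee for the whole infinite-dimensional space of EoSs. We also show that no pairwise relation can have such a guarantee, even among causal EoSs.

The closest earlier work is Kyutoku's reduction of the quadrupole problem to two first-order equations [13]. Our variables $z$ and $\eta$ are modifications of his. In [9] he suggested that the tidal deformability might follow from the same system. The exact formula (14) for $w$, and the bounds drawn from it, are to our knowledge new.

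Section 2 specifies the EoSs. Section 3 expresses $w$ as a ratio of two integrals over the star. Section 4 proves the bounds of Theorem 1. Section 5 proves Theorem 2 and constructs the stars that establish optimality, and Sec. 6 concludes. We set $G=c=1$.

## 2. The equation of state

We allow any energy density $\varepsilon(p)$ that is positive, non-decreasing and piecewise smooth for $p>0$. It may jump, including at the surface, and the speed of sound has no upper limit. This class contains incompressible matter and all the EoSs of [3]. A *star* is a solution of the Tolman-Oppenheimer-Volkoff (TOV) equations with finite central pressure and finite radius $R$.

Write $g_{tt}=-e^{2\Phi}$, and let a dot denote $r\,d/dr$. Define

$$g=\dot\Phi=\frac{m+4\pi r^3p}{r-2m},\qquad E=\frac1{1-2m/r},\qquad F=1+2g,$$

$$P=8\pi r^2pE,\qquad s=4\pi r^2(\varepsilon+p)E .$$

Then $E=F-P\ge1$. We also use the ratios $\rho=s/g$, $\varpi=P/g$ and $\sigma=\rho+\varpi$. The TOV equations give

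$$\dot g=s(1+g)+P-gF,\qquad \dot E=2E(s-g),\qquad \dot P=2s(P-g)+2P(1-g).\tag{2}$$

The energy density is non-negative and does not increase outwards. In particular, $4\pi r^3\varepsilon\le3m$. Hence

$$0\le P\le2s,\qquad \varpi\le2,\qquad \sigma\le3,\qquad \dot s\le s(2+2s-3g),\tag{3}$$

and $s$ can only jump downwards. These inequalities are all that we use about the EoS.

The hypothesis of Theorem 2 is $g\le1/2$ throughout the star. It can be checked from the EoS and the central pressure $p_c$. Equations (2) and (3) give $\dot g\le g(2+g)$, so $2+g\le2e^{\Phi-\Phi(0)}$. The hypothesis therefore holds whenever

$$\int_0^{p_c}\frac{dp}{\varepsilon+p}\le\ln\frac54 .$$

Our proofs use the following *comparison principle*. Let $f$ be bounded and piecewise differentiable on $(0,R]$, with upward jumps only. Suppose that $\dot f+kf\ge0$, where $k$ is bounded and has a positive limit at the center. Then $f\ge0$, and $f>0$ if the inequality is strict. Indeed, $f\exp\int k\,d\ln r$ is non-decreasing and vanishes at the center.

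## 3. Slowly-rotating and tidally deformed neutron stars

### 3.1. Perturbation equations

We use the Hartle-Thorne expansion [14]. The frame-dragging function $\bar\omega$ is positive, and $u=\dot{\bar\omega}/\bar\omega$ obeys

$$\dot u=s(4+u)-u(3+u).\tag{4}$$

Outside the star, $\bar\omega=\Omega-2J/r^3$. At the surface, $g$ and $u$ therefore take the values given in Theorem 2, and $\Omega=\bar\omega(1+u/3)$. We write $y=u/g$ and $a=2g-u$.

With $c=\frac13r^2\bar\omega^2e^{-2\Phi}$, Hartle's $\ell=2$ equations read

$$\dot v_2=-2gh_2+\frac{c(1+g)}{E}\Big(2s+\frac{u^2}2\Big),$$

$$\dot h_2=(\sigma-2-2g)h_2-\frac{2E}{g}v_2+\frac{cg}{E}\Big(2s+\frac{u^2}2\Big)+\frac{c}{2g}\Big(2s-\frac{u^2}2\Big).\tag{5}$$

The static tidal perturbation [15] is the regular solution $(h_2,v_2)=(-H,V)$ of the homogeneous system [1]:

$$\dot V=2gH,\qquad \dot H=(\sigma-2-2g)H+2EV/g.\tag{6}$$

All four functions are continuous across density jumps [16]. This reproduces the usual jump condition for $dH/dr$ [17]. At the center, $h_2,H=O(r^2)$ and $v_2,V=O(r^4)$.

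The off-diagonal coefficients in (6) are positive, so we may take $H,V>0$. The ratio $z=EV/(2gH)$ tends to $1/4$ at the center and satisfies

$$\dot z=E+z(s+3+2g-2\sigma)-4z^2.\tag{7}$$

### 3.2. Removing the Kerr part

Let $b=cu^2/(12E)$, so that $\dot b=b(8s/u-4)$. In vacuum $b=J^2/r^4$. Put

$$h=h_2-(3+1/g)\,b,\qquad v=v_2+b .$$

Outside the star, this subtracts Hartle's particular solution, which carries the Kerr quadrupole. Substitution into (5), using (2), gives

$$\dot v=-2gh+\frac{2cs}{E}\Big(1+g+\frac u3\Big),\qquad \dot h=(\sigma-2-2g)h-\frac{2E}{g}v+\frac{c\,(sE+G)}{gE},$$

where

$$G=gsK+\frac{Pu^2F}{6g},$$

$$K=2g-\tfrac23(1+3g)y+\tfrac16Fy^2=\tfrac16(y-2)^2+\tfrac g3(y-3)^2-\tfrac23-g.\tag{8}$$

The sources now vanish in vacuum.

Define two functions, both $O(r^2)$ at the center, and an operator:

$$\xi=2g(1+g-z)-\frac P2,\qquad \eta=\frac{Ev+2gzh}{c},\qquad \mathcal Df=\dot f+(2+4z+4g-2s)f .$$

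Differentiating with (2), (4) and (7) yields

$$\mathcal D\xi=S_\xi\equiv s(2+3g+2z)+5gP,$$

$$(\mathcal D-2a)\eta=S_\eta\equiv2s\Big(1+g+\frac u3+z\Big)+\frac{2zG}{E}.\tag{9}$$

For the second equation, note that $\eta=E(hV+vH)/(cH)$ and $\dot c=c(2+2u-2g)$. We also need

$$\mathcal DP=-2gs+P(4+4z+2g).\tag{10}$$

### 3.3. Matching

Outside the star, let $x=r/M-1$ and

$$Q_2^2=\frac32(x^2-1)\ln\frac{x+1}{x-1}-\frac{3x^3-5x}{x^2-1},\qquad q=\frac{6x^2-4}{x^2-1}-3x\ln\frac{x+1}{x-1}.\tag{11}$$

These satisfy $2xQ_2^2+(x^2-1)q=4/(x^2-1)$. With $\chi=J/M^2$, and up to the normalization of the tide, the exterior solutions are [14, 15]

$$(H,V)=(x^2-1,\,2x)+\tfrac{15}8\bar\lambda\,(Q_2^2,\,-q),\qquad (h,v)=\tfrac58\chi^2(\bar Q-1)\,(Q_2^2,\,q).$$

At the surface, $P=0$, $E=F$ and $g=1/(x-1)$. Therefore

$$\xi=\frac{15F\bar\lambda}{2(x^2-1)^2H},\qquad \eta=\frac{5F\chi^2(\bar Q-1)}{2c\,(x^2-1)H}.\tag{12}$$

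The logarithms cancel in the ratio. Use $3c=R^2\bar\omega^2F$, $x^2-1=R^2/(M^2F)$ and $\chi=\bar IM\Omega$ to obtain

$$w=\frac{\Gamma\eta}{\xi}\bigg|_{r=R},\qquad \Gamma\equiv9\tau^2,\qquad \tau\equiv\frac{F}{3+u}.\tag{13}$$

The surface value of $\Gamma$ is the squared prefactor in Theorem 2.

Inside the star, (2) and (4) give

$$\dot\Gamma/\Gamma=\Sigma-2a,\qquad \Sigma=\frac{4P+2s(1-\tau)}{F}.$$

Thus $\Gamma\eta$ and $\xi$ obey the same linear equation with different sources:

$$(\mathcal D-\Sigma)(\Gamma\eta)=\Gamma S_\eta,\qquad (\mathcal D-\Sigma)\xi=S_*\equiv S_\xi-\Sigma\xi .$$

With the integrating factor $\mu=\exp\int(2+4z+4g-2s-\Sigma)\,d\ln r$, we arrive at the exact formula

$$w=\frac{\int_0^R\Gamma S_\eta\,\mu\,d\ln r}{\int_0^RS_*\,\mu\,d\ln r}.\tag{14}$$

In the Newtonian limit both sources reduce to $2s(1+z)$, and $w=1$.

## 4. Upper and lower bounds on the quadrupole moment

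We will show that $S_*<\Gamma S_\eta<18S_*$ at every interior point. This requires some bounds on the interior solution. Write $\zeta=z/E$.

**Lemma 1.** In every star:

1. $0<u\le\frac{12}5g$.
2. $u>2g-2$, so that $\tau<1$.
3. $(g-1)^2\le E$, so that $g\le4$ and $\varpi\le4-g$.
4. $z\ge\frac14$ and $\zeta\le1$.
5. $\xi>0$ and $\xi\ge P/4$, so that $z<1+g$ and $\xi\ge\frac23g(1+g-z)$.

Item 3 is a local form of Buchdahl's bound [18].

*Proof.* We use the comparison principle for items 1, 2, 4 and 5.

(1) Positivity follows from $\dot u+(3+u-s)u=4s$. For $f=\frac{12}5g-u$,

$$\dot f+\big(3+u+\tfrac{12}5g-s\big)f=\tfrac85(3g-s)+\tfrac{12}5P+\tfrac{24}{25}g^2\ge0 .$$

(2) For $f=u+2-2g$, we have $\dot f+(f+4g-1-s)f=2E$.

(3) The function $f=(g-1)/\sqrt E\ge-1$ starts at $-1$ and obeys

$$\dot f=\frac{2s+P-2g-g^2}{\sqrt E}\le\sqrt E\,(1-f^2).$$

It therefore never reaches 1. The remaining claims follow from $E=1+2g-P$.

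(4) For $f=z-\frac14$,

$$\dot f+(4z-2+2\sigma-2g-s)f=E+\tfrac12(1-\sigma)+\tfrac14(s+2g)\ge0 .$$

For $f=1-\zeta$,

$$\dot f+[4E(1+\zeta)-3-4g+s+2\sigma]f=4g-4P+s+2\sigma\ge4g-\big(\tfrac72g-3\big)\varpi .$$

The last expression is non-negative for $g\le2$, because $\varpi\le2$. For $g\ge2$ it is at least $\frac12(g-2)(7g-12)\ge0$, because $\varpi\le4-g$.

(5) By (9) and (10),

$$\mathcal D(\xi-P/4)=(2s-P)(1+z)+\tfrac72gs+\tfrac92gP>0 .$$

Hence $\xi>P/4$, and $3\xi\ge\xi+P/2=2g(1+g-z)$. ∎

In particular, (12) shows that $\bar\lambda>0$, so $w$ is well defined.

**Lemma 2.** Let $\gamma=(2+3g)/(3F)$ and $\beta=(2+g)/[30(1+g)]$. Then

$$G/E\ge-\gamma gs+\beta Pu^2/g,\qquad gK\le1+g .$$

*Proof.* Since $E\le F$, $\beta<\frac16$ and $s\le3g$,

$$G+\gamma gsE-\beta EPu^2/g\ \ge\ gs\Big[K+\gamma(F-g\varpi)+\tfrac13\varpi y^2F\big(\tfrac16-\beta\big)\Big].$$

The bracket is affine in $\varpi\in[0,2]$. At $\varpi=0$ it equals $K+\frac23+g$, which is non-negative by (8). At $\varpi=2$ it is a convex quadratic in $y$. Its discriminant is negative because

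$$(21+23g)(2+9g+12g^2)-30(1+g)(1+3g)^2=12+25g+9g^2+6g^3>0 .$$

For the second claim, $gK$ is convex in $u$, so it suffices to check the ends of the range allowed by Lemma 1.

- At $u=\frac{12}5g$, we have $K<0$.
- At $u=0$ with $g\le1$, we have $gK=2g^2\le1+g$.
- At $u=2g-2$ with $g\ge1$, we have $gK=\frac23(2+g-g^2+1/g)\le2$. ∎

### 4.1. The lower bound

Lemmas 1 and 2, together with $u^2\ge4g(u-g)$, give $S_\eta\ge S_-$ and $S_*\le S_+$, where

$$S_-=2s\Big[1+g+\frac u3+z(1-\gamma g)\Big]+\frac{4(2+g)z}{15(1+g)}P(u-g),$$

$$S_+=s(2+3g+2z)+gP\Big[5-\frac{8(1+g-z)}{3F}\Big]>0 .$$

It suffices to show that

$$\Delta=\frac{F^2S_--(1+u/3)^2S_+}{s}>0 .$$

At fixed $g$ and $s$, this function is affine in $z\in[0,1+g]$, affine in $P\in[0,2s]$, and concave in $u\in[2g-2,\frac{12}5g]$. Its minimum is therefore at a corner. At $z=0$ it decreases with $P$, which leaves six cases.

| $(z,P)$ | $\Delta$ at $u=2g-2$ | $\Delta$ at $u=12g/5$ |
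|---|---|---|
| $(0,\,2s)$ | $\frac F{27}(12+91g+118g^2)$ | $\frac g{75F}(55+374g+1400g^2+1168g^3)$ |
| $(1+g,\,0)$ | $\frac F9(20+71g+56g^2-18g^3)$ | $\frac g{75}(665+1638g+790g^2-300g^3)$ |
| $(1+g,\,2s)$ | $\frac F{45}(4+113g+204g^2-42g^3)$ | $\frac g{75}(27+942g+982g^2-76g^3)$ |

Each polynomial has at most one sign change in its coefficients, and is positive at $g=0$ and $g=4$. By Descartes' rule, all are positive on $[0,4]$. Hence $\Gamma S_\eta>S_*$.

### 4.2. The upper bound

We must show that $\tau^2S_\eta<2S_*$. Define

$$N=2\tau^2s\Big(1+g+\frac u3\Big)=s\Big(2g\tau^2+\frac23F\tau\Big),$$

$$D=s\Big[2+3g-\frac{4(1-\tau)g(1+g)}F\Big]+\frac{g(2g-3)}FP .$$

The coefficient of $s$ in $D-N$ is concave in $\tau\in[0,1]$. It equals $(4-g)/3$ at $\tau=1$, and $(2+3g+2g^2)/F\ge4/3$ at $\tau=0$. Since $2s\ge P$,

$$D-N\ge P\,\frac{4-11g+10g^2}{6F}\ge0 .$$

Now insert the definition of $\xi$ into $S_*$. Using $\xi\le2g(1+g)$ in the term proportional to $s$, we get

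$$S_*\ge D+2zs+\frac{8gzP+2P^2}{F}.$$

Lemma 1 gives $\tau u\le4gF/(5+4g)\le\frac{12}7g$. Lemma 2 gives $2\tau^2\zeta gsK\le N$. Therefore

$$\tau^2S_\eta<2N+2zs+\zeta gFP .$$

Combining these estimates with $2s\ge P$ and $\zeta\le1$,

$$2S_*-\tau^2S_\eta>\frac{\zeta P}{F}\Big[E(1+18g)+4(F-E)-gF^2\Big].$$

It remains to check the bracket.

- For $g\le2$, use $1\le E\le F$. The first two terms sum to at least $\min(1+26g,\ 1+20g+36g^2)\ge25g\ge gF^2$.
- For $g=2+d$ with $d\ge0$, use $E\ge(g-1)^2$. The bracket is at least $3+27d+41d^2+14d^3$.

Thus $\Gamma S_\eta<18S_*$, and (14) gives $1<w<18$. Optimality of the lower bound is proved in Sec. 5.3. ∎

## 5. Validity of the I-Love-Q relations for an arbitrary equation of state

### 5.1. A relation with explicit error bars

We now assume $g\le\frac12$ and prove Theorem 2. By (13), $1+\delta$ is the surface value of $\eta/\xi$. Put

$$X=\xi/g,\qquad Y=\tfrac{12}5-y\in\big[0,\tfrac{12}5\big].$$

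Then $2z=2+2g-X-\varpi/2$.

**Lemma 3.** If $g\le\frac12$ throughout the star, then $s\le\frac32u$ and $\xi\le\frac34(1+g)u+\frac12P$.

*Proof.* For $f=\frac32u-s$, Eqs. (3) and (4) give

$$\dot f+\big(3+\tfrac13s+\tfrac23f\big)f\ge s\big(1+3g-\tfrac53s\big)\ge s(1-2g)\ge0 .$$

For $f=\frac34(1+g)u+\frac12P-\xi$,

$$\begin{aligned}\mathcal Df={}&s\big(\tfrac12-g\big)+\tfrac14(4z-1)\big[3(1+g)u-2s\big]\\&+\tfrac34u\big[(1+g)(4g-u)-gF\big]+P\big(\tfrac34u+2+2z-4g\big).\end{aligned}$$

Each term is non-negative by Lemma 1 and the first claim. ∎

**The lower bound on $\delta$.** Let $\ell=\frac78-\frac y4$ and $L=g\ell=(7g-2u)/8$. Consider

$$f=\eta-(1-L)\xi+gP/F .$$

We need the identities

$$\dot L=s\big(L-\tfrac18\big)+\tfrac78(P-gF)+\tfrac14u(3+u),$$

$$(\mathcal D-2a)\frac{gP}F=\frac gF\big[-2gs+P(3+4z-2g+2u)\big]+\frac{P[s(1+g)+P]}{F^2}.$$

With (9) and $G/E\ge-\gamma gs$, they give

$$(\mathcal D-2a)f\ge g\xi A_1+gsA_2+gPA_3/F,$$

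where

$$\begin{aligned}A_1&=\tfrac{25}8-\tfrac54y-\tfrac g4(21-11y+y^2),\\ A_2&=\tfrac23y-1-2\gamma z+\ell(2+3g+2z)+X\big(L-\tfrac18\big)-2g/F,\\ A_3&=F\big(5L-5+\tfrac78X\big)+3+4z-2g+2u+[\rho(1+g)+\varpi]/F .\end{aligned}$$

We show that all three are positive.

The coefficient $A_1$ is affine in $g$. It is at least $\frac18$ at $g=0$, and equals $(4+y-y^2)/8>0$ at $g=\frac12$.

For $A_2$, set $X'=X+\varpi/2$. Since $z\ge\frac14$, we have $X'\le\frac32+2g$. Using $L\ge0$ and $X\le X'$,

$$A_2\ge\frac{44-67g+90g^2}{120F}+Y\Big(\frac13+\frac54g\Big)+X'\Big(\gamma-\frac25-\frac Y4\Big).$$

Because $\gamma\ge\frac12$, the last two terms sum to at least $-Y/24\ge-\frac1{10}$. Hence

$$A_2\ge\frac{32-91g+90g^2}{120F}>0 .$$

The last term of $A_3$ is at least $\frac78\varpi$, because $\rho\ge\varpi/2$. Also $2-\frac78F\ge\frac14$. Eliminating $z$, we find

$$A_3\ge5LF+2-8g+2u-X'\big(2-\tfrac78F\big)\ge\tfrac5{16}-\tfrac{13}4g+\tfrac{49}4g^2+u\big(\tfrac34-\tfrac52g\big).$$

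The right side is affine in $u$. It equals $(5-52g+196g^2)/16$ at $u=0$, and $(25-116g+500g^2)/80$ at $u=\frac{12}5g$. Both quadratics have negative discriminant.

The comparison principle gives $f\ge0$. At the surface $P=0$, so $\delta\ge-L=-\delta_-$.

**The upper bound on $\delta$.** Let $\psi=\frac9{20}Y$ and $f=g^2\psi+\xi-\eta$. From (2) and (4),

$$\dot y=\rho(4-y)-y(2-a+\varpi).$$

It follows that $(\mathcal D-2a)f=g^2U$, with

$$\begin{aligned}U={}&\psi(2\rho+\varpi+4+2gy-2X)-\tfrac9{20}\dot y-\rho\big(\tfrac23y-1\big)\\&+5\varpi-2(2-y)X-2\zeta\big(\rho K+\tfrac16\varpi y^2F\big).\end{aligned}$$

By Lemma 3, we can write

$$X=(1+g)\kappa+\theta\varpi,\qquad 0\le\kappa\le\tfrac34y,\qquad 0\le\theta\le\tfrac12 .$$

Use $2\zeta=(2z+2g\zeta\varpi)/F$ in the term containing $K$. This splits $U$ as $U_0+\varpi U_1$, where

$$\begin{aligned}U_0={}&\tfrac9{20}\Big[\tfrac{48}5-2y+gy\big(\tfrac{14}5-y\big)\Big]-(1+g)\kappa\big(\tfrac{154}{25}-\tfrac{29}{10}y\big)\\&+\rho\Big[\tfrac{34}{25}-\tfrac{67}{60}y-(2-\kappa)\frac{(1+g)K}F\Big],\\[4pt] U_1={}&\psi(1-2\theta)+\tfrac9{20}y+5-2\theta(2-y)+\frac{\rho K}F\Big(\theta+\frac12-2g\zeta\Big)-\frac13\zeta y^2F .\end{aligned}$$

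Consider $U_1$ first. Note that $0\le2g\zeta\le1$, $\rho\le3$ and $-\frac23\le K/F\le\frac12$.

- If $K>0$, then $y<1$, because $K$ is convex and is negative at $y=1$ and $y=\frac{12}5$. Thus $U_1\ge5-2-\frac34-\frac23>0$.
- If $K\le0$, the term containing $K$ is at least $-2(1-2g\zeta)$. Since $y^2<6$, we get $U_1\ge3-\max(2-y,0)-\frac13y^2>0$.

In $U_0$ we have $2-\kappa>0$. We may therefore use

$$\frac{(1+g)K}F\le(1+g)\Big(\frac{y^2}6-\frac{2y}3\Big)+2g\Big(1-\frac y3\Big).$$

The resulting lower bound on $U_0$ is separately affine in $\rho\in[0,3]$, $\kappa\in[0,\frac34y]$ and $g\in[0,\frac12]$. It is evidently positive when $\rho=\kappa=0$. At the other corners it takes the following values, in which all decimals are exact.

| $(\rho,\kappa)$ | $g=0$ | $g=1/2$ |
|---|---|---|
| $(0,\frac34y)$ | $4.32-5.52y+2.175y^2$ | $4.32-7.2y+3.0375y^2$ |
| $(3,0)$ | $8.4-0.25y-y^2$ | $2.4+4.38y-1.725y^2$ |
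| $(3,\frac34y)$ | $8.4-4.87y-0.325y^2+0.375y^3$ | $2.4-0.3y-1.4625y^2+0.5625y^3$ |

All six are positive for $0\le y\le2.4$:

- The quadratics in the first row have negative discriminant.
- Those in the second row are concave and positive at both ends.
- The first cubic equals $0.024-0.05Y+2.375Y^2-0.375Y^3$. This is at least $0.024-0.05Y+1.475Y^2$, which has negative discriminant.
- In the second cubic, $1.4625y^2-0.5625y^3<1.47$ and $0.3y\le0.72$.

Thus $U>0$ and $f\ge0$. At the surface,

$$\delta\le\frac{9g(12g-5u)}{100\,\xi}.$$

Inserting $\xi$ from (12) gives $\delta\le\delta_+$ and completes the proof of Theorem 2. ∎

### 5.2. A canonical star

For a $1.4\,M_\odot$ star with the MS EoS, Ref. [3] reports $\bar I\simeq17.4$, $\bar\lambda\simeq1.37\times10^3$ and $\bar Q\simeq8.10$. We take the first two values as input, together with the illustrative compactness $C=0.14$ ($R\simeq14.8$ km). The surface value of $g$ is then $0.19$.

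Direct substitution gives $\Gamma\simeq1.578$, $\delta_-\simeq0.091$ and $\delta_+\simeq0.068$. Any star with these three observables and with $g\le\frac12$ inside therefore has

$$7.49\le\bar Q\le8.63,$$

whatever its EoS. Setting $\delta=0$ gives $\bar Q\simeq8.14$, close to the reported value. The Newtonian identity would give $\bar Q\simeq4.5$.

### 5.3. Why all three at once?

The usual I-Love-Q relations connect two observables at a time. Departures from them have been found with strong phase transitions [11] and with a second matter component [19]. We now show that barotropy, microscopic stability and causality alone place no limit on such departures.

**Proposition 3.** Take any star, with mass $M_0$ and moment of inertia $I_0$. By changing its EoS only below an arbitrarily small pressure, one obtains stars with

$$M\to M_0,\qquad I\to I_0,\qquad \bar\lambda\to\infty,\qquad \bar Q\to\infty,\qquad w\to1 .$$

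The new EoSs are causal if the original one is.

*Proof.* Set $M_0=1$, and let $C_0$ be the original compactness. For large $R$, put $\varepsilon_1=R^{-7}$ and $p_t=\vartheta\varepsilon_1$. Here $\vartheta\in[\vartheta_0,5]$, and $\vartheta_0>0$ is fixed so that $1+2\vartheta_0<(1-2C_0)^{-1}$. Keep the central pressure, and replace the EoS by $\varepsilon=\varepsilon_1+p$ for $p<p_t$.

The original star has finite central enthalpy, so its EoS obeys $p/\varepsilon\to0$ as $p\to0$. For large $R$, the new EoS is therefore non-decreasing. Its new branch has unit sound speed.

Let $r_t$ be the radius at which $p=p_t$. Beyond it,

$$\varepsilon_1+2p=\varepsilon_1(1+2\vartheta)\,e^{-2[\Phi(r)-\Phi(r_t)]}.$$

Continue this solution to $r=R$, regardless of the sign of $p$. It adds a mass $O(R^{-4})$. Uniformly in $\vartheta$, therefore,

$$e^{2[\Phi(R)-\Phi(r_t)]}\to(1-2C_0)^{-1}\le9,$$

where the last step uses Lemma 1(3). Hence $p(R)<0$ for $\vartheta=\vartheta_0$ and $p(R)>0$ for $\vartheta=5$. By continuity, some $\vartheta$ gives a star of radius $R$.

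In the envelope of this star, $g\asymp1/r$ and $s\asymp\varepsilon_1r^2$, with constants independent of $R$. The function $r^3u/(3+u)$ equals $2I$ at the surface. By (4), its logarithmic radial derivative $r\,d/dr$ is $3r^3s(4+u)/(3+u)^2$. The envelope thus changes it by $O(\varepsilon_1R^5)\to0$, and $I\to I_0$.

Next, (9) and $z\ge\frac14$ give $\xi=O(r^{-3}+\varepsilon_1r^2)$ in the envelope. Therefore $X+\varpi=O(r^{-2}+\varepsilon_1r^3)$. Since

$$2+4z+4g-2s=6+8g-2X-\varpi-2s$$

and $\Sigma=O(s)$, we have $\mu\asymp r^6$ when $\mu(r_t)=1$.

Both $\Gamma S_\eta$ and $S_*$ equal $2s(1+z)+O(s/r)$ in the envelope, and the core contributes $O(1)$ to each integral in (14). The denominator of (14), which equals $\mu\xi$ at the surface, is thus of order $\varepsilon_1R^8=R$. The numerator differs from it by $O(1+\varepsilon_1R^7)=O(1)$. Hence $w=1+O(1/R)$.

Finally, (12) and $H\ge x^2-1$ show that $\bar\lambda$ is at least a constant times $R^6\xi(R)\asymp R$. So $\bar\lambda\to\infty$, and $\bar Q\to\infty$ by (1). ∎

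This proves that the lower bound in Theorem 1 is optimal near every attainable value of $\bar I$. It also shows how the pairwise relations fail. Both $\bar\lambda$ and $\bar Q$ diverge at fixed $\bar I$, and $\bar Q$ grows linearly with $\bar\lambda$, in contrast to the $\bar\lambda^{1/5}$ law of Newtonian polytropes [1].

These stars are not models of real neutron stars, whose low-density EoS is known, and we make no claim about their dynamical stability. They do not conflict with the computations of [3], which keep a tabulated outer layer. They show that some such low-density input is necessary for pairwise universality. Theorems 1 and 2 need none.

## 6. Conclusions and Outlook

We have proved a relation among $\bar I$, $\bar\lambda$ and $\bar Q$ that holds in general relativity for every barotropic EoS. The excess of the quadrupole moment over its Kerr value is always comparable to $\bar\lambda/\bar I^2$, and always larger than it. For moderately compact stars, the ratio is a closed-form function of $\bar I$ and $C$, up to an explicit error. A measurement that violated Theorem 1 could not be explained by any choice of barotropic EoS. It would point to physics beyond a rigidly and slowly rotating perfect fluid in general relativity.

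Several questions remain open. We do not expect the constant 18 or the error bars $\delta_\pm$ to be optimal, because our estimates cover combinations of $u$ and $z$ that no star attains. Tighter control of these two variables should narrow the band and extend Theorem 2 beyond $g=1/2$. It would also be useful to find conditions on the crust under which the pairwise relations provably hold at the 1% level. Finally, the method behind Eq. (14) may apply to higher spin-induced multipoles and their tidal counterparts.
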